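# Ultrapowers over ω without the continuum hypothesis: a representation theorem and Shelah's order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In §1 we determine the ultrapowers over $\omega$ of a countable structure in a Cohen extension. They are exactly its countably saturated limit ultrapowers of cardinality continuum. In §§2–3 we take up Shelah's problem of deciding when, in every forcing extension, saturation of an ultrapower of $N$ implies saturation of the corresponding ultrapower of $M$. We solve it whenever one of the two structures has SOP₂. The main step is the construction of an ultrafilter on $\omega$ which saturates exactly the countable structures without SOP₂. A second ultrafilter saturates exactly the simple ones.

## Introduction

The isomorphism theorems of Keisler and of Ax and Kochen rest on one consequence of the continuum hypothesis:

> (Sat) Every ultrapower $M^U=M^\omega/U$ of a countable structure by a nonprincipal ultrafilter on $\omega$ is saturated.

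Shelah showed in [Sh326], [Sh405] and [Sh509] that without CH the isomorphism theorems can fail badly. Two general questions remain. Which structures can occur as ultrapowers? And which countable structures are harder to saturate than others? The second question is problem (3) in the introduction of [Sh405], and it returns as Problem 3 of [Sh509]. It asks for a characterization of the following relation on countable structures.

> $M\le N$ if, in every forcing extension and for every nonprincipal ultrafilter $U$ on $\omega$, saturation of $N^U$ implies saturation of $M^U$.

We begin with the first question. Let $\mathfrak N$ be $\omega$ equipped with all relations and functions. Call $\mathcal A\succ\mathfrak N$ *countably saturated* if it realizes every finitely satisfiable countable set of formulas with parameters. For a structure $M$ with universe $\omega$, let $M^{\mathcal A}$ be the reduct of $\mathcal A$ to the relations of $M$. These reducts are Keisler's limit ultrapowers [Ke63]. Every $M^U$ has this form, with $\mathcal A$ countably saturated and of cardinality $\mathfrak c=2^{\aleph_0}$. In Cohen extensions there is no other restriction.

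**Proposition A.** *Let $\kappa=\kappa^{\aleph_0}<\aleph_\omega$ be infinite, and add $\kappa$ Cohen reals. In the extension, let $\mathcal A\succ\mathfrak N$ be countably saturated and of cardinality $\mathfrak c$, and let $M_0,M_1,\dots$ be countable structures. Then there is a nonprincipal ultrafilter $U$ on $\omega$ with $M_i^{\mathcal A}\cong M_i^U$ for all $i$.*

For instance, after $\aleph_2$ Cohen reals are added to a model of GCH, every regular ultrapower of a countable structure over $\omega_1$ is isomorphic to an ultrapower over $\omega$.

For the second question we need one new notion. A formula $\varphi(x,\bar y)$ *escapes* in $M$ if for every $k$ there are tuples $a_\eta$ in $M$, for $\eta\in\omega^{\le k}$, such that:

1. for each $\eta\in\omega^k$, the formulas $\varphi(x,a_{\eta\restriction l})$, $l\le k$, have a common solution in $M$;
2. each element of $M$ satisfies $\varphi(x,a_\eta)$ for only finitely many $\eta$.

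We call $M$ *tight* if no formula escapes in it. This is a property of the model, not of its theory.

**Proposition B.** *Add $\aleph_2$ Cohen reals to a model of $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. In the extension there are nonprincipal ultrafilters $U^0,U^1,U^2$ on $\omega$ such that, for every countable structure $M$:*

- *$M^{U^0}$ is saturated iff $M$ is tight;*
- *$M^{U^1}$ is saturated iff $\mathrm{Th}(M)$ is simple;*
- *$M^{U^2}$ is saturated iff $\mathrm{Th}(M)$ does not have SOP₂.*

**Proposition C.** *Suppose that at least one of $M,N$ has SOP₂. Then $M\le N$ if and only if $N$ has SOP₂ and either $M$ is tight or $N$ is not tight.*

So the structures with SOP₂ form exactly two classes, and $N$ is maximal iff it has SOP₂ and is not tight. An $\aleph_0$-saturated $N$ is maximal iff it has SOP₂. By [Mu] and [Ch], SOP₂ may be replaced throughout by SOP₁ or SOP₃.

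Earlier work on saturated ultrapowers over $\omega$ concentrated on ultrafilters which saturate all countable structures; see [ER], [FN] and [Go]. Ultrapowers with particular properties were built from Cohen reals in [Ca], [GoSh] and Shelah's papers above. An ultrafilter of the same kind as $U^0$ appears in [Sh326, §2].

The relation $\le$ is modelled on Keisler's order [Ke67]. For that order, Malliaris and Shelah proved that SOP₂ implies maximality and conjectured the converse [MS1]. They also separated the simple theories from the others, using a supercompact cardinal [MS2]. For the interpretability order, SOP₂ characterizes maximality under instances of GCH [DzSh], [ShUs], [MS3]. Our Lemma 3.8 is a version of the omitting types theorem behind that result, with a direct proof.

We do not characterize $\le$ among the structures without SOP₂. There we obtain the dividing lines of Proposition B and infinitely many classes (1.7). We make no claim about Keisler's order itself.

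Languages are countable and relational, and countable structures have universe $\omega$. The letter $U$ denotes a nonprincipal ultrafilter on $\omega$. Thus $|M^U|=\mathfrak c$, and "saturated" means $\mathfrak c$-saturated. Finite objects are coded by integers.

## 1. Representing countably saturated models

**1.1 Discussion**

We want a map from $\omega^\omega$ onto $\mathcal A$ which commutes with the operations of the $M_i$. For a nonstandard $n^*$, the map $y\mapsto{}^*y(n^*)$ commutes with everything, but its range is only the submodel generated by $n^*$. We enlarge the range by changing each Cohen real at the single place $n^*$. On each countable set of coordinates the change is finite from the point of view of $\mathcal A$. So it preserves genericity, and names can still be evaluated.

**1.2 Context**

Let $G:\kappa\times\omega\to\omega$ be generic over $V$ for finite partial functions, and put $x_\alpha=G(\alpha,\cdot)$. Then $\mathfrak c=\kappa$ in $V[G]$. The $M_i$ depend on only countably many coordinates. Absorbing these into the ground model, we may assume that all $M_i$ lie in $V$. Write $\mathcal A=\{b_\alpha:\alpha<\kappa\}$ and fix a nonstandard $n^*\in\mathcal A$.

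Each countable set $X$, once enumerated, has a nonstandard version ${}^*X$ in $\mathcal A$, and maps between countable sets extend to these versions. For countable $s\subseteq\kappa$, let $E_s$ be the set of finite partial functions from $s$ to $\omega$. The restriction of $e\in{}^*E_s$ to $t\subseteq s$ is defined by extending the map $e\mapsto e\restriction t$.

**1.3 Lemma**

*Every set $X$ of cardinality less than $\aleph_\omega$ has a well-ordered list $(s_\xi)$ of countable subsets such that:*

*(a) every countable subset of $X$ is contained in some $s_\xi$;*

*(b) for each $\xi$ there is a countable $J_\xi\subseteq\xi$ such that each $s_\xi\cap s_\eta$, $\eta<\xi$, is covered by finitely many $s_\zeta$ with $\zeta\in J_\xi$.*

*Proof.* We use induction on $|X|$. For countable $X$ the list has one term. For $X=\mu^+$, concatenate lists for the ordinals $\alpha<\mu^+$. Then (a) holds because $\mu^+$ is regular.

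Let $s_\xi$ belong to block $\alpha$. Begin with the countable set of indices which that block supplies. There are only countably many distinct sets $s_\xi\cap\beta$ with $\beta<\alpha$. For each of them choose one such $\beta$, and add the index of a member of block $\beta$ which contains it. This gives (b). ∎

Fix such a list for $X=\kappa$ in $V$.

**1.4 Lemma**

*There are $e_\xi\in{}^*E_{s_\xi}$ such that $e_\xi(\alpha)=b_\alpha$ for $\alpha\in s_\xi$, and any two $e_\xi,e_\eta$ have the same restriction to $s_\xi\cap s_\eta$.*

*Proof.* We proceed by induction on $\xi$. We require $e_\xi(\alpha)=b_\alpha$ for $\alpha\in s_\xi$, and agreement with $e_\zeta$ on $s_\xi\cap s_\zeta$ for $\zeta\in J_\xi$. These are countably many conditions. Finitely many of them prescribe finitely many pairwise compatible partial functions, whose union satisfies them. So countable saturation provides $e_\xi$.

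Now let $\eta<\xi$ be arbitrary. By (b), the set $s_\xi\cap s_\eta$ is a finite union of sets $s_\xi\cap s_\eta\cap s_\zeta$ with $\zeta\in J_\xi$. On each of these, both $e_\xi$ and $e_\eta$ agree with $e_\zeta$. ∎

**1.5 Construction**

For $e\in E_s$ and $n<\omega$, let $G^{e,n}$ be obtained from $G$ by setting the value at $(\alpha,n)$ equal to $e(\alpha)$ for each $\alpha\in\operatorname{dom}e$. This is a finite change, so $G^{e,n}$ is generic over $V$.

By the countable chain condition, each $y\in\omega^\omega$ has a name $\dot y$ involving only the coordinates in some $s_\xi$. We take $\dot y$ to be forced by the empty condition to lie in $\omega^\omega$. Define $\Phi_{\dot y}:E_{s_\xi}\times\omega\to\omega$ and $h(y)\in\mathcal A$ by

$$\Phi_{\dot y}(e,n)=\dot y[G^{e,n}](n),\qquad h(y)={}^*\Phi_{\dot y}(e_\xi,n^*).$$

*The map $h$ is well defined.* By 1.4, replacing $s_\xi$ by a larger member of the list does not change the value. So consider two names $\dot y,\dot y'$ for $y$ on the same $s_\xi$. Some finite $c\subseteq G$ forces $\dot y=\dot y'$. For all sufficiently large $n$ and all $e$ we have $c\subseteq G^{e,n}$, and hence $\Phi_{\dot y}(e,n)=\Phi_{\dot y'}(e,n)$. Since $n^*$ is nonstandard, the two values of $h(y)$ agree.

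*The map $h$ is onto.* For the canonical name of $x_\alpha$ we have $\Phi_{\dot x_\alpha}(e,n)=e(\alpha)$ whenever $\alpha\in\operatorname{dom}e$. Therefore $h(x_\alpha)=b_\alpha$.

*The map $h$ commutes with functions from $V$.* Let $f:\omega^k\to\omega$ lie in $V$, and choose names for $y_1,\dots,y_k$ on a common $s_\xi$. The natural name $\dot z$ for $f(y_1,\dots,y_k)$ satisfies $\Phi_{\dot z}=f(\Phi_{\dot y_1},\dots,\Phi_{\dot y_k})$. So

$$h(f(y_1,\dots,y_k))={}^*f(h(y_1),\dots,h(y_k)).$$

Also $h(y)={}^*y(n^*)$ for $y\in V$.

Put $U=\{S\subseteq\omega:h(\chi_S)=1\}$, where $\chi_S$ is the characteristic function of $S$. The map $h$ sends characteristic functions into $\{0,1\}$ and respects the Boolean operations, so $U$ is an ultrafilter. It contains no finite set, since $n^*$ is nonstandard. For every relation $R\in V$, including equality, the last displayed formula applied to $\chi_R$ gives

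$$\{n:R(y_1(n),\dots,y_k(n))\}\in U\iff\mathcal A\models R(h(y_1),\dots,h(y_k)).$$

Thus $h$ induces an isomorphism of $M_i^U$ onto $M_i^{\mathcal A}$ for each $i$. This proves Proposition A. ∎

**1.6 Corollary**

*In the extension of Proposition A, let $D$ be a regular ultrafilter on an infinite cardinal $\lambda$ with $2^\lambda=\mathfrak c$. For any countable structures $M_0,M_1,\dots$ there is $U$ with $M_i^\lambda/D\cong M_i^U$ for all $i$.*

*Proof.* The ultrapower $\mathfrak N^\lambda/D$ is countably saturated and has cardinality $2^\lambda$. ∎

**1.7 Corollary**

*The relation $\le$ has infinitely many classes among the simple structures.*

*Proof.* Let $H_k$ be the countable generic $(k+1)$-uniform hypergraph with no complete subgraph on $k+2$ vertices. It is simple for $k\ge2$. Malliaris and Shelah [MS4] prove the following in ZFC. If $\lambda=\aleph_{\alpha+\ell}$ with $1\le\ell<\omega$, there is a regular ultrafilter $D$ on $\lambda$ such that $H_k^\lambda/D$ is $\lambda^+$-saturated for $k>\ell$ and is not $\lambda^+$-saturated for $2\le k<\ell$.

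Take $\alpha$ finite. Force GCH up to $\lambda$, and then add $\lambda^+$ Cohen reals, so that $2^\lambda=\mathfrak c=\lambda^+$. By 1.6, $H_k\not\le H_{k'}$ whenever $2\le k<\ell<k'$. So $H_2,H_4,H_6,\dots$ are pairwise inequivalent. ∎

**1.8 Remark**

The bound $\kappa<\aleph_\omega$ was used only to obtain the list of 1.3. Any enumeration of a cofinal Kurepa family of countable sets is such a list, and in $L$ these families exist on every set [To, §7.6]. So over $L$, Proposition A holds for every infinite $\kappa=\kappa^{\aleph_0}$.

## 2. Reducing saturation to a cofinality

**2.1 Context**

This section is in ZFC. A subset of $\omega^U$ is *internal* if it is an ultraproduct of subsets of $\omega$, and *hyperfinite* if it is internal and bounded. Internal relations and functions are defined in the same way. The order $\omega^U$ has uncountable cofinality.

We use the tree properties in their finite forms. A structure has SOP₂ if for some $\varphi(\bar x,\bar y)$ it contains, for every $n$, parameters indexed by $2^{\le n}$ such that the instances along each branch are consistent and incomparable nodes give inconsistent instances. Any finite tree can then be used in place of $2^{\le n}$.

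A structure is not simple iff for some $\varphi$ it contains, for every $n$, parameters indexed by $n^{\le n}$ such that branches are consistent and distinct immediate successors of a node give inconsistent instances [Sh-c, III.7].

**2.2 Definition**

The ultrafilter $U$ is *locally saturating* if every family of fewer than $\mathfrak c$ hyperfinite sets with the finite intersection property has a common element.

We use the following theorem of Malliaris and Shelah [MS1, Theorem 9.1], in the form given by Ulrich [Ul].

*Suppose that in every hyperfinite tree, every increasing sequence of length less than $\mathfrak c$ has an upper bound. Then $U$ is locally saturating.*

**2.3 Lemma**

*If $N$ has SOP₂ and $N^U$ is saturated, then $U$ is locally saturating.*

*Proof.* Let $T$ be a hyperfinite tree. By Łoś's theorem there is an internal family $(a_t)_{t\in T}$ witnessing SOP₂ for some $\varphi$. For an increasing sequence $(t_i)$ of length less than $\mathfrak c$, the formulas $\varphi(\bar x,a_{t_i})$ have a common solution $b$. The set $\{t:\varphi(b,a_t)\}$ is a hyperfinite chain, and its last element bounds the $t_i$. ∎

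**2.4 Lemma**

*Let $U$ be locally saturating. Then $M^U$ is saturated iff $M$ is tight or $\omega^U$ has cofinality $\mathfrak c$.*

*Proof.* Suppose first that $M^U$ omits a 1-type $p$ of size less than $\mathfrak c$, closed under conjunction. By local saturation, for each $m\in\omega^U$ some formula of $p$ has no solution below $m$. Choosing one solution for each formula of $p$, we obtain a cofinal set of size less than $\mathfrak c$.

Since the cofinality is uncountable, there is a single $\varphi$ such that for every $m$ some instance $\varphi(x,a)\in p$ has no solution below $m$. Let $Q\bar y\,\theta(\bar y)$ abbreviate

$$\forall m\,\exists\bar y\,\big(\theta(\bar y)\wedge\forall x<m\ \neg\varphi(x,\bar y)\big).$$

Always choosing the parameters from $p$, we see that for each $k$ the ultrapower of $(M,<)$ satisfies

$$Q\bar y_0\cdots Q\bar y_k\ \exists x\bigwedge_{l\le k}\varphi(x,\bar y_l).$$

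Hence so does $(M,<)$. Enumerate $\omega^{\le k}$ in order type $\omega$, with each node after its predecessors. Use this sentence to choose the $a_\eta$ in turn, so that the instance at the $i$-th node has no solution below $i$. This shows that $\varphi$ escapes, so $M$ is not tight.

Conversely, suppose that $\varphi$ escapes in $M$ and that $(m_i)_{i<\mu}$ is cofinal in $\omega^U$, with $\mu<\mathfrak c$ regular and equal to the cofinality. At coordinate $n$ use the witnesses for $k=n$. We obtain an internal family $(a_\eta)$, indexed by the internal sequences of length at most $k$, where now $k$ is nonstandard.

We choose an increasing sequence $(\eta_i)_{i<\mu}$ such that $k-|\eta_i|$ is infinite and the last entry of $\eta_i$ is $m_i$. At step $i$, the entries of the earlier sequences have a common bound $m$, because $i<\mu$. Consider the conditions that $\eta$ has entries at most $m$, extends each earlier sequence, and has length at most $k-l$ for each standard $l$. They define hyperfinite sets with the finite intersection property. Take a common element and append $m_i$.

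The formulas $\varphi(x,a_{\eta_i})$ are finitely satisfiable, by clause 1 of the definition of escape. If $b$ satisfied them all, then $\{\eta:\varphi(b,a_\eta)\}$ would be hyperfinite by clause 2, and it would bound the $m_i$. So $M^U$ is not saturated. ∎

**2.5 Proposition B implies Proposition C**

The properties involved are absolute: SOP₂ is arithmetical, and escape is $\Sigma^1_1$.

Suppose that $N$ has SOP₂ and that $N^U$ is saturated in some extension. By 2.3, $U$ is locally saturating. If $M$ is tight, then $M^U$ is saturated by 2.4. If $N$ is not tight, then 2.4 applied to $N$ shows that $\omega^U$ has cofinality $\mathfrak c$, and again $M^U$ is saturated.

For the converse, pass to an extension as in Proposition B. If $N$ does not have SOP₂, then $M$ does, and $U^2$ witnesses $M\not\le N$. If $N$ is tight and $M$ is not, then $U^0$ witnesses $M\not\le N$. ∎

**2.6 Examples**

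(a) Suppose that the formulas $\varphi(x,a_n)$, $n<\omega$, are finitely satisfiable and that each element satisfies only finitely many of them. Then $\varphi$ escapes, as we may assign distinct $a_n$ to the nodes. So $(\omega,<)$, all countable models of arithmetic, and all countable nontrivially valued fields are not tight. They have SOP₂, and are therefore maximal.

(b) An unstable $\aleph_0$-saturated countable $M$ is not tight. For some $\varphi(x,\bar y)$ it contains $(b_s,a_s)_{s\in\mathbb Q}$ with $\varphi(b_s,a_{s'})$ iff $s<s'$. By the pigeonhole principle choose nested intervals $(s_n,s'_n)$ such that $\varphi(i,a_{s_n})\leftrightarrow\varphi(i,a_{s'_n})$ for all $i\le n$. Then (a) applies to the formulas $\varphi(x,a_{s'_n})\wedge\neg\varphi(x,a_{s_n})$.

(c) The disjoint union of one finite chain of each size has SOP₂. We check that it is tight. Given $\varphi$, an Ehrenfeucht–Fraïssé game partitions the elements into finitely many classes such that $\varphi(x,a)$ is constant on each class outside the chains meeting $a$. From each infinite class fix $|\bar y|+1$ elements in distinct chains. Every instance with infinitely many solutions is satisfied by one of these finitely many elements.

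So in a witness to escape with $k=2$, some node of length 1 has only finitely many solutions. Each of its infinitely many successors shares a solution with it, which contradicts clause 2.

## 3. Obstructing saturation

**3.1 Discussion**

We fix a type of size $\aleph_1$ omitted in a ground model ultrapower. We then use the Cohen reals to realize all types of a permitted kind, while keeping the fixed type omitted. Lemmas 3.3 and 3.4 reduce this to a problem about a single complete type over a single ultrapower. Lemmas 3.6–3.8 solve that problem in the three cases.

Until 3.9, the universes under discussion satisfy CH.

**3.2 Definition**

For $y\in\omega^\omega$ and a sequence $X$ of subsets of $\omega$, put $[y\in X]=\{n:y(n)\in X(n)\}$. A *test* is a sequence $\bar P=(P_j)_{j<\omega_1}$ of internal sets, given by fixed representatives. We say that $U$ *evades* $\bar P$ if each element of $\omega^U$ lies in $P_j$ for only a nonstationary set of $j$.

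A *full type* over $U$ is an ultrafilter $r$ on the algebra of internal subsets of $\omega^U$. It *evades* $\bar P$ if $\{j:f^{-1}(P_j)\in r\}$ is nonstationary for every internal function $f$. If $U$ evades $\bar P$, then so does the full type of the element $0$.

We write $\mathcal A_U$ for $\omega^U$ with a symbol for every internal relation and function.

**3.3 Lemma**

*Let $F$ be a proper filter in a Boolean algebra, and let $b_{\xi j}$, for $\xi,j<\omega_1$, be elements of the algebra. Suppose that for every $F$-positive $z$ and finite $u\subseteq\omega_1$ the set*

$$\Big\{j:z\le\bigvee_{\xi\in u}b_{\xi j}\ \text{ modulo }F\Big\}$$

*is nonstationary. Then $F$ extends to an ultrafilter which, for each $\xi$, contains $b_{\xi j}$ for only a nonstationary set of $j$.*

*Proof.* This is a variant of the usual omitting types argument. We build a continuous increasing sequence of countable sets $\Phi_j$ of positive elements, closed under meets, with $\Phi_0=\{1\}$. Call $j$ *good* if

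$$z\wedge\neg\bigvee_{\xi\in u}b_{\xi j}$$

is positive for all $z\in\Phi_j$ and all finite $u\subseteq j$. If $j$ is good, let $\Phi_{j+1}$ consist of these elements. Otherwise put $\Phi_{j+1}=\Phi_j$.

If stationarily many $j$ were not good, Fodor's lemma would give a single pair $(z,u)$ responsible for stationarily many of them, contrary to the hypothesis. So the good $j$ contain a club. Any ultrafilter containing $F$ and all the $\Phi_j$ is as required. ∎

We record one application. Let $\mathcal B\succ\mathcal A_U$, and let $p(x)$ be a consistent set of formulas over $\mathcal B$. Apply the lemma to the filter of internal sets implied by $p$, with $b_{\xi j}=f_\xi^{-1}(P_j)$, where the $f_\xi$ list the internal functions. It follows that this filter extends to a full type evading $\bar P$, provided that:

$(*)$ for every internal $Z$ consistent with $p$ and all internal $f_1,\dots,f_m$, the set of $j$ for which $p\cup\{x\in Z\}$ implies $\bigvee_l f_l(x)\in P_j$ is nonstationary.

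**3.4 Lemma**

*Let $W'$ be an extension of $W$ by a countable forcing. In $W$, let $r$ be a full type over $U$ which evades $\bar P$. Let $x\in\omega^\omega\cap W'$, and let $F$ be the filter generated by the sets $[x\in X]$, where $X\in W$ represents a member of $r$. Then for every $F$-positive $Z\subseteq\omega$ and all $y_1,\dots,y_m\in\omega^\omega$ in $W'$, the set of $j$ such that $Z\subseteq\bigcup_l[y_l\in P_j]$ modulo $F$ is nonstationary.*

*Proof.* Suppose not. Since the forcing is countable, there are a condition $c$ forcing that $\dot Z$ is positive, and a stationary set $S\in W$, such that for each $j\in S$ some representative $X_j$ of a member of $r$ satisfies

$$c\Vdash\dot Z\cap[\dot x\in X_j]\subseteq\bigcup_l[\dot y_l\in P_j].$$

Work in $W$. Let $D(n)$ be the set of $k$ for which some extension of $c$ forces $n\in\dot Z$ and $\dot x(n)=k$. For $k\in D(n)$ choose such an extension which also decides each $\dot y_l(n)$, and call the values $f_{l,n}(k)$. For other $k$ put $f_{l,n}(k)=0$. This defines an internal set $D$ and internal functions $f_l$.

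The condition $c$ forces $\dot Z\subseteq[\dot x\in D]$. As it forces $\dot Z$ to be positive, $D\in r$. For $j\in S$, the choice of the $f_l$ gives

$$D\cap X_j\subseteq\bigcup_l f_l^{-1}(P_j).$$

Hence $f_l^{-1}(P_j)\in r$ for some $l$. One $l$ works for stationarily many $j$, so $r$ does not evade $\bar P$. ∎

**3.5 The three tests**

In the ground model $V$, fix any $U_0$ and enumerate $\omega^{U_0}=\{y_\xi:\xi<\omega_1\}$. Let $(m_j)_{j<\omega_1}$ be increasing and cofinal. Let $k$ be the class of the identity function, and let $T$ be the hyperfinite tree of sequences of length at most $k$ with entries below $k$. Fix an internal coding in which every element $y$ codes an internal function $t\mapsto y(t)$ from $T$ to $k$, and every such function has a code.

By countable saturation choose $t_j\in T$ and $b_j<k$, for $j<\omega_1$, so that:

- $k-|t_j|$ is infinite;
- $t_i{}^\frown b_i\le t_j$ for $i<j$;
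- $b_j\ne y_\xi(t_j)$ for $\xi<j$.

Define

$$P^0_j=\{y:y>m_j\},\qquad P^1_j=\{y:y(t_j)=b_j\},\qquad P^2_j=\{t\in T:t\ge t_j\}.$$

Clearly $U_0$ evades $\bar P^0$ and $\bar P^1$. It also evades $\bar P^2$, since an upper bound $t$ of the $t_j$ would give a function $s\mapsto t(|s|)$ lying in every $P^1_j$.

The tests $\bar P^0$ and $\bar P^2$ are decreasing. So for $U\supseteq U_0$, evading them means respectively that $(m_j)$ is still cofinal and that $(t_j)$ still has no upper bound.

In the next three lemmas, $U\supseteq U_0$ is an ultrafilter in an extension of $V$ which preserves $\omega_1$ and CH.

**3.6 Lemma**

*If $U$ evades $\bar P^0$, then so does every full type containing a hyperfinite set.*

*Proof.* If $X$ is hyperfinite and $f$ is internal, then $f[X]$ is bounded. So it is disjoint from $P^0_j$ for all large $j$. ∎

**3.7 Lemma**

*Suppose that $U$ evades $\bar P^1$ and that $N$ is simple. Then every 1-type $q$ over $N^U$ extends to a full type evading $\bar P^1$.*

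*Proof.* We use two standard facts about countable simple theories [Ki]. First, every complete type does not fork over some countable set. Second, if $p(x,B)$ does not fork over $A$ and $(B^i)_{i<\omega}$ is $A$-indiscernible with $B^0=B$, then $\bigcup_i p(x,B^i)$ does not fork over $A$.

Choose a countable $A\subseteq N^U$ over which $q$ does not fork, and work in a monster model $\mathfrak C\succ\mathcal A_U$. Forking is computed in the language of $N$. Treating the $\aleph_1$ internal sets in turn, extend $q$ to a set $p=p(x,B)$ of formulas of that language, not forking over $A$, with the following property:

(1) If an internal set $Z$ is inconsistent with some nonforking extension $p\cup\{\theta\}$, then $Z$ is inconsistent with $p$.

We verify $(*)$. Given $Z$ and $f_1,\dots,f_m$, let $L_0$ be a countable language containing the language of $N$, the order, constants for $A$, the set $Z$, and the functions $(x,t)\mapsto f_l(x)(t)$. Because of the order, algebraic and definable closure coincide in $L_0$. There are only countably many $L_0$-definable functions, and $U$ evades $\bar P^1$. So outside a nonstationary set of $j$, the element $b_j$ is not $L_0$-algebraic over $t_j$.

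Fix such a $j$, and suppose that a finite conjunction $\psi(x,B)$ from $p$, together with $x\in Z$, implies

$$b_j\in\{f_1(x)(t_j),\dots,f_m(x)(t_j)\}.$$

Choose a sequence $(B^i,b^i)_{i<\omega}$ which is $L_0$-indiscernible over $t_j$, begins with $(B,b_j)$, and has the $b^i$ distinct. Put $\theta=\bigwedge_{i\le m}\psi(x,B^i)$. Then $p\cup\{\theta\}$ does not fork over $A$. But $\theta$ is inconsistent with $Z$, as together they would put $m+1$ distinct elements into a set of size $m$. By (1), $Z$ is inconsistent with $p$. This proves $(*)$. ∎

**3.8 Lemma**

*Suppose that $U$ evades $\bar P^2$ and that $N$ does not have SOP₂. Then every 1-type $q$ over $N^U$ extends to a full type evading $\bar P^2$.*

*Proof.* Write $P_j=P^2_j$. Call $(\mathcal B,p)$ *admissible* if:

- $\mathcal B\succ\mathcal A_U$ has cardinality $\aleph_1$ and contains no upper bound of the $t_j$;
- $p\supseteq q$ is a consistent set of formulas in the language of $N$, with parameters from $\mathcal B$, closed under conjunction.

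Admissible pairs are ordered by elementary extension and inclusion. They are closed under unions of chains of length at most $\omega_1$.

For an internal set $Z$ and an internal function $f$, call a formula $\chi(x)$ over $\mathcal B$ *wrong for* $(Z,f)$ if, for some $j$,

$$\mathcal B\models\forall x\,\big(x\in Z\wedge\chi(x)\to f(x)\notin P_j\big).$$

Treating the $\aleph_1$ pairs $(Z,f)$ in turn, we obtain an admissible $(\mathcal B,p)$ such that:

(1) For each $(Z,f)$, if some admissible extension of $(\mathcal B,p)$ contains a wrong formula, then so does $p$.

We shall prove:

(2) If $Z$ is consistent with $p$ and $f$ is internal, then $Z\setminus f^{-1}(P_j)$ is consistent with $p$ for some $j$.

Since the $P_j$ decrease, $m$ applications of (2) show that the set in $(*)$ is bounded. So (2) is enough.

Suppose that (2) fails for $(Z,f)$. For each $j$ there is then $\psi_j\in p$ which, together with $x\in Z$, implies $f(x)\in P_j$. As $Z$ is consistent with $p$, no formula of $p$ is wrong.

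*Claim 1. Let $\chi(x,\bar y)$ be a formula of the language of $N$, and let $E$ be a countable set of tuples from $\mathcal B$ such that $\chi(x,e)$ is wrong for each $e\in E$. Then some $\psi\in p$ is inconsistent with every $\chi(x,e)$, $e\in E$.*

Otherwise there is an ultrafilter $\mathcal W$ on $E$ containing, for each $\psi\in p$, the set of $e$ for which $\psi\wedge\chi(x,e)$ is consistent. Let $\mathcal B'=\mathcal B^E/\mathcal W$, and let $e^*$ be the class of the identity function. Then $p\cup\{\chi(x,e^*)\}$ is consistent, and $|\mathcal B'|=\aleph_1$ by CH.

Any countably many elements of $\mathcal B$ lie outside a single $P_j$. So $\mathcal B'$ contains no upper bound of the $t_j$. Likewise a single $j$ witnesses that all the $\chi(x,e)$ are wrong, so $\chi(x,e^*)$ is wrong. By (1), $p$ contains a wrong formula. This contradiction proves the claim.

Uncountably many $\psi_j$ are instances of one formula $\varphi_0$. Each $\psi_j$ also serves for all smaller indices, so we may assume that $\psi_j=\varphi_0(x,a_j)$ for all $j$.

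Write $\mathcal B$ as an increasing union of countable sets $B_j$. By Claim 1, choose $\psi'_j\in p$ inconsistent with all wrong instances of $\varphi_0$ having parameters in $B_j$. As before, we may assume that $\psi'_j=\varphi_1(x,a'_j)$ for a fixed $\varphi_1$. Put

$$\varphi(x;\bar y,\bar y')=\varphi_0(x,\bar y)\wedge\varphi_1(x,\bar y'),\qquad c_j=(a_j,a'_j).$$

Thus $\varphi(x,c_j)\in p$.

Say that $c=(a,a')$ *lies over* $t\in T^{\mathcal B}$ if $x\in Z\wedge\varphi_0(x,a)$ implies that $f(x)$ is a node extending $t$. This is a definable relation, and $c_j$ lies over $t_i$ for $j\ge i$. If $c$ lies over a node incomparable with some $t_i$, then $\varphi_0(x,a)$ is wrong. Hence:

(3) If $c$ lies over a node incomparable with some $t_i$, then $\varphi(x,c)$ is inconsistent with $\varphi(x,c_j)$ for all large $j$.

An *$n$-tree for* $\psi$ is a family of parameters indexed by $2^{\le n}$ such that the instances of $\varphi$ along each branch are consistent with $\psi$, and incomparable nodes give inconsistent instances.

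*Claim 2. Let $D$ be definable in $\mathcal B$ with parameters and contain $c_j$ for all large $j$. Then for each $n$ and each $\psi\in p$, the set $D$ contains an $n$-tree for $\psi$.*

We use induction on $n$, for all $D$ and $\psi$ at once. For $n=0$ take any $c_j\in D$.

For the inductive step choose $c_{j_0}\in D$ as the root, and put $\psi^+=\psi\wedge\varphi(x,c_{j_0})\in p$. Let $X$ be the set of $t\in T^{\mathcal B}$ such that $D$ contains an $n$-tree for $\psi^+$ all of whose members lie over $t$. This set is definable. It contains every $t_i$, by the inductive hypothesis applied to $\{c\in D:c\text{ lies over }t_i\}$.

Take $t\in X$ of maximal length. Then $t$ is at least as long as every $t_i$, but it is not an upper bound of them. So it is incomparable with some $t_i$. Let $\mathcal T_0$ be an $n$-tree witnessing $t\in X$.

Let $D'$ be the set of $c\in D$ whose instance is inconsistent with the instance at every node of $\mathcal T_0$. By (3), $D'$ contains $c_j$ for all large $j$. So $D'$ contains an $n$-tree $\mathcal T_1$ for $\psi^+$. Placing $\mathcal T_0$ and $\mathcal T_1$ above the root $c_{j_0}$ gives an $(n+1)$-tree for $\psi$ in $D$. This proves the claim.

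By Claim 2, $\varphi$ has SOP₂ in $N^{\mathcal B}$, and hence in $N$. This contradiction proves (2) and the lemma. ∎

**3.9 Construction**

Let $V$ be the ground model of Proposition B. Add Cohen reals $x_\alpha\in\omega^\omega$ for $\alpha<\omega_2$, and put $V_\alpha=V[x_\beta:\beta<\alpha]$. Each $V_\alpha$ with $\alpha<\omega_2$ satisfies CH.

Fix $\ell\in\{0,1,2\}$. For $\ell=0$, a *task* is a family of at most $\aleph_1$ hyperfinite sets. For $\ell=1,2$, it is a countable structure $N$, respectively simple or without SOP₂, together with at most $\aleph_1$ formulas in one variable over its ultrapower. Tasks are given by representatives.

Every task in the final model belongs to some $V_\alpha$ with $\alpha<\omega_2$, and there are only $\aleph_2$ canonical names for tasks. So the usual bookkeeping presents every task at cofinally many stages.

By recursion we choose names for increasing ultrafilters $U_\alpha\in V_\alpha$ which evade $\bar P^\ell$. We begin with the $U_0$ of 3.5.

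*Successor stages.* If the task presented at $\alpha$ is finitely satisfiable modulo $U_\alpha$, extend it to a full type $r$ evading $\bar P^\ell$, using 3.6, 3.7 or 3.8. Otherwise let $r$ be the full type of $0$.

In $V_{\alpha+1}$ let $F$ be generated by the sets $[x_\alpha\in X]$, where $X\in V_\alpha$ represents a member of $r$. These sets are closed under finite intersections and are infinite by genericity. They include all members of $U_\alpha$. By 3.4 and CH we can apply 3.3 to $F$ and the sets $[y\in P^\ell_j]$, for $y\in\omega^\omega$. This gives $U_{\alpha+1}\supseteq F$ evading $\bar P^\ell$. In its ultrapower, $x_\alpha$ realizes $r$.

*Limits $\delta$ of cofinality $\omega_1$.* Every real of $V_\delta$ appears at an earlier stage, so we take the union.

*Limits $\delta$ of cofinality $\omega$.* Choose $\alpha_n$ increasing to $\delta$, and let $F$ be generated by $\bigcup_nU_{\alpha_n}$. We check the hypothesis of 3.3 for an $F$-positive $Z$ and reals $y_1,\dots,y_m$.

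The set of $j$ in question is the union of the corresponding sets $S_n$ for the filters generated by the individual $U_{\alpha_n}$. For each $n$, the objects $Z,y_1,\dots,y_m$ lie in an extension of $V_{\alpha_n}$ by a countable forcing. Apply 3.4 there, with $x$ constantly $0$ and $r$ the full type of $0$. It shows that $S_n$ is nonstationary. So 3.3 provides $U_\delta$.

Finally put $U^\ell=\bigcup_{\alpha<\omega_2}U_\alpha$. This is an ultrafilter in the final model. It evades $\bar P^\ell$, and its ultrapower realizes every finitely satisfiable task.

**3.10 Verification**

In the final model $\mathfrak c=\aleph_2$.

The ultrafilter $U^0$ is locally saturating, and $\omega^{U^0}$ has cofinality $\aleph_1$. By 2.4, it saturates exactly the tight structures.

The ultrafilter $U^1$ saturates all simple structures by construction. Suppose that $M$ is not simple. By 2.1 there is an internal family $(a_t)_{t\in T}$ witnessing the tree property for some $\varphi$. The formulas $\varphi(\bar x,a_{t_j{}^\frown b_j})$ are finitely satisfiable. Suppose that $c$ satisfied them all. Let $y(t)$ be the unique $b$ with $\varphi(c,a_{t^\frown b})$ if there is one, and $0$ otherwise. This function is internal and lies in every $P^1_j$, which is impossible. So $M^{U^1}$ is not saturated.

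The ultrafilter $U^2$ saturates all structures without SOP₂ by construction. It is not locally saturating, because the $t_j$ have no upper bound. By 2.3, it saturates no structure with SOP₂.

This proves Proposition B, and with it Proposition C. ∎

**3.11 Remark**

The order $\le$ is not linear. By 2.6, $U^0$ saturates the union of finite chains but not the random graph, while $U^2$ does the opposite.

Proposition B also bears on problem (1) of [Sh405], which asks for the pairs of countable models having non-isomorphic ultrapowers in some forcing extension. If $M\equiv N$ and exactly one of them is tight, then $M^{U^0}\not\cong N^{U^0}$.
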